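\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Ostwald ripening and its growth law in isolated two-component Bose-Einstein condensates with large particle-number imbalance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the growth law of minority droplets in an isolated, immiscible two-dimensional Bose mixture from its Bogoliubov theory. A droplet converts phonons of the majority condensate into free minority atoms and back. This process conserves energy, and its rate is nonzero for every immiscible coupling and every temperature $T>0$. The droplets therefore undergo Ostwald ripening, which had been argued to be forbidden in this system. A Landauer formula gives the ripening constant $K$. For a weakly segregated thermal Gross-Pitaevskii field of density $\rho$, with intra- and inter-species couplings $g_0$ and $g_1$, we obtain the closed form $K=2(g_1/g_0-1)T/(3\pi^2\hbar\rho)$. For dilute droplets smaller than the mean free path of the excitations, the correlation length is $L\simeq0.91\sqrt{Kt/2}$, and the entire scaling function follows with no adjustable parameter. When the droplets also move and merge, an inequality excludes self-similar growth slower than $t^{1/2}$ in this range of sizes. The same scattering theory fixes the size dependence of the droplet mobility and identifies a $t^{1/3}$ law as a transient of Brownian coalescence.
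\end{abstract}

\maketitle

\section{Introduction}

Ultracold gases allow one to watch an isolated many-body system order after a quench. The ordering is often scale invariant, so that correlations depend on time only through one length $L(t)\propto t^\beta$ \cite{Bray}. For an immiscible binary Bose-Einstein condensate (BEC) with equal populations, and for the related easy-axis spinor gas, simulations give the inertial exponent $\beta=2/3$ \cite{Kudo,Hofmann,Williamson}. Coarsening of this type has since been observed \cite{Huh} and described by an effective theory \cite{Gliott}.

A scarce component forms separate droplets, and classical mixtures then coarsen in two ways. Droplets can wander and merge \cite{Binder}, or small droplets can evaporate and feed large ones. The second process is Ostwald ripening. It gives $\beta=1/3$ when bulk diffusion limits the exchange \cite{LS} and $\beta=1/2$ when the interface does \cite{Wagner}.

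Fujimoto, Haneda, Kudo, and Kawaguchi \cite{Fujimoto} examined the imbalanced binary BEC in two dimensions (2D). Their simulations showed dynamical scaling with an exponent that drifts from $0.31$ to $0.44$. They attributed it to random droplet collisions and obtained the values $1/3$ and $1/2$ from dimensional estimates of the droplet speed. That argument gives neither the amplitude of $L(t)$ nor the scaling function. They also concluded that energy conservation prohibits Ostwald ripening. We therefore ask how fast droplets can exchange atoms when energy is conserved.

In this paper we calculate that rate and the growth law which it implies. A droplet of radius $a$ among droplets of mean radius $\bar a$ obeys
\begin{equation}
\dot a=K\Bigl(\frac1{\bar a}-\frac1a\Bigr),\qquad K>0,
\label{main}
\end{equation}
where $K$ is determined by the scattering of Bogoliubov excitations at a domain wall. We evaluate $K$ in closed form for weak segregation [Eq.~\eqref{Kclosed}]. For dilute droplets this fixes the correlation function, including the amplitude of its $t^{1/2}$ growth [Eqs.~\eqref{F} and \eqref{L}]. For droplets that move and merge, it gives a lower bound on the growth rate that needs no model of the collisions [Eq.~\eqref{ineq}].

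Several ingredients have a history. Conversion of excitations into free atoms is the quantum evaporation known from helium \cite{Dalfovo}, and scattering at domain walls in condensates was studied in Refs.~\cite{Watabe,Wall}. Growth of large solitons at the expense of small ones \cite{Zakharov} and droplet coarsening \cite{Josserand} are known for one-component nonlinear Schr\"odinger equations. The solution of Eq.~\eqref{main} is classical \cite{Wagner,Hillert,Sire,Conti}. What we add is the derivation of Eq.~\eqref{main} for the isolated mixture, the value of $K$, and its competition with droplet motion.

Section~\ref{form} sets up the model. Section~\ref{deriv} treats first one droplet and then many. Section~\ref{disc} compares the result with earlier work and proposes a test, and Sec.~\ref{concl} concludes. The calculation is a leading-order asymptotic one, with the neglected terms estimated by power counting in Appendix~\ref{errors}. We report no simulations.

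\section{Theoretical formulation}\label{form}

\subsection{Model}

We use the 2D Gross-Pitaevskii (GP) model of Ref.~\cite{Fujimoto} after the populations have been set:
\begin{equation}
i\hbar\partial_t\psi_m=\bigl(\hat\epsilon+g_0|\psi_m|^2+g_1|\psi_{3-m}|^2\bigr)\psi_m,\qquad m=1,2,
\label{GP}
\end{equation}
with $\hat\epsilon=-\hbar^2\nabla^2/2M$ and $g_1>g_0>0$. The ratio $R=N_2/N_1$ is small. With the bulk density $\rho$ and $k_{\rm B}=1$, we define
\begin{equation}
\mu=g_0\rho,\qquad \delta=\frac{g_1}{g_0}-1,\qquad \Delta=\delta\mu,\qquad \eta=\frac{MT}{\hbar^2\rho}.
\end{equation}
Here $\Delta$ is the energy needed to move a minority atom into the majority condensate. The temperature $T$ belongs to the excitations of the gas itself, which are present initially or are produced by the quench. There is no external bath. The occupation of a mode is $n(E)=(e^{E/T}-1)^{-1}$ in the weakly interacting quantum gas and $n(E)=T/E$ in the classical GP field.

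We assume that component 2 has formed circular droplets, with area fraction $\phi$, and that
\begin{equation}
\eta\ll1,\qquad \phi\ll1,\qquad w\ll a\ll\ell .
\label{regime}
\end{equation}
The length $w$ is the wall width and $\ell$ is the mean free path of the excitations. Since $\ell\sim w/\eta$, the range of radii becomes arbitrarily wide as $\eta\to0$.

\subsection{A droplet and its excitations}

A droplet at rest is a solution $\psi_m=\Psi_m(r)e^{-i\mu_mt/\hbar}$ with $\Psi_m>0$, $\mu_1=\mu$, and $\mu_2=\mu+h$. The pressure of either pure phase is $\mu_m^2/2g_0$. The Laplace condition $(\mu_2^2-\mu_1^2)/2g_0=\sigma/a$, with the wall tension $\sigma$, then gives for $a\gg w$
\begin{equation}
h=\frac{\sigma}{\rho a},\qquad N=\pi\rho a^2,
\label{GT}
\end{equation}
where $N$ is the number of atoms in the droplet.

We add the fluctuation $e^{-i\mu_mt/\hbar}(u_me^{-iEt/\hbar}+v_m^*e^{iEt/\hbar})$ to $\psi_m$. The vectors $u=(u_1,u_2)^{\rm T}$ and $v=(v_1,v_2)^{\rm T}$ satisfy
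\begin{gather}
Eu=(H+W)u+Wv,\qquad -Ev=(H+W)v+Wu,
\label{BdG}\\
H_{mm'}=\delta_{mm'}\bigl(\hat\epsilon+g_0\Psi_m^2+g_1\Psi_{3-m}^2-\mu_m\bigr),\qquad
W=\begin{pmatrix}g_0\Psi_1^2&g_1\Psi_1\Psi_2\\ g_1\Psi_1\Psi_2&g_0\Psi_2^2\end{pmatrix}.
\nonumber
\end{gather}
Outside the droplet $\Psi_2$ vanishes and there are two channels. In terms of the kinetic energy $\epsilon$,
\begin{equation}
E=\sqrt{\epsilon(\epsilon+2\mu)}\quad\text{(channel 1)},\qquad E=\epsilon+\Delta-h\quad\text{(channel 2)}.
\end{equation}
Channel 1 is the Bogoliubov branch of the majority, whose quanta we call phonons at all energies. Channel 2 consists of free minority atoms, which we call the vapor. The amplitude $v_2$ decays outside the droplet.

Because $W$ is real and symmetric, Eq.~\eqref{BdG} conserves the current ${\rm Im}(u^\dagger\nabla u+v^\dagger\nabla v)$. For each $E>\Delta-h$ and each angular momentum $\hbar l$, the droplet therefore has a unitary $2\times2$ scattering matrix $S$.

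\subsection{Correlation function and dynamical scaling}

Following Ref.~\cite{Fujimoto}, we study the average $C(r,t)=\langle\psi_2^*(\bm x+\bm r,t)\psi_2(\bm x,t)\rangle$ over positions, directions, and realizations. The vapor contributes a peak of microscopic width. Outside this peak, dynamical scaling means that $C/\phi\rho$ is a function of $r/L(t)$ alone. We define $L$ by $C(L,t)=\phi\rho/2$, which is the half-height definition of Ref.~\cite{Fujimoto} with the vapor peak removed.

\section{Analytical derivation of the growth law}\label{deriv}

\subsection{Dynamics of a single droplet}

We apply the continuity equation of component 2 to a circle that encloses the droplet. On this circle $\Psi_2$ and $v_2$ are exponentially small. To second order in the fluctuations, the minority current is thus carried by $u_2$ alone, with one atom for each quantum of channel 2.

An incoming partial wave with occupation $n_c$ delivers $n_c\,dE/2\pi\hbar$ quanta per unit time. Subtracting the outgoing atoms from the incoming ones and using unitarity, we find
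\begin{equation}
\dot N=\sum_l\int\frac{dE}{2\pi\hbar}\Bigl[n_2-|S_{22}|^2n_2-|S_{21}|^2n_1\Bigr]
=\sum_l\int\frac{dE}{2\pi\hbar}\,|S_{21}|^2\,(n_2-n_1).
\label{Landauer}
\end{equation}
This has the form of a Landauer formula \cite{Buttiker}. The scattering states are stationary, so the atoms gained accumulate in the droplet condensate. The half quantum per mode of a truncated Wigner state cancels in $n_2-n_1$.

The phonons have $n_1=n(E)$. Let $\mu+h_\infty$ be the chemical potential of the vapor. A vapor atom in the mode $E$ has the energy $E+\mu+h$, so $n_2=n(E+h-h_\infty)$. For large droplets, $h$ and $h_\infty$ are small compared with $T$ and $\Delta$, and
\begin{equation}
n_2-n_1=-n'(E)\,(h_\infty-h).
\end{equation}

The wave number along the wall is $k=l/a$. For $a\gg w$, the probability $|S_{21}|^2$ may be replaced by its average $P(E,k)$ over the phases accumulated inside the droplet, and $P$ is independent of $a$ (Appendix~\ref{large}). With $\sum_l\to a\int dk$, Eqs.~\eqref{GT} and \eqref{Landauer} become
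\begin{equation}
\dot N=2\pi a\kappa\Bigl(h_\infty-\frac{\sigma}{\rho a}\Bigr),\qquad
\kappa=\int\frac{dk}{2\pi}\int\frac{dE}{2\pi\hbar}\,P(E,k)\,[-n'(E)].
\label{kappa}
\end{equation}
The integral converges even for the classical field, because $P\le1$, $E>\Delta$, $|k|<\sqrt{2ME}/\hbar$, and $-n'\le T/E^2$.

To show that $\kappa$ does not vanish, consider an excitation with a large wave number $q$ normal to the wall. Reflection and the amplitude $v$ are then negligible, and the excitation crosses the wall with the normal speed $\hbar q/M$. By first-order perturbation theory in $W_{12}$, it changes species with the probability
\begin{equation}
p\simeq\Bigl(\frac{Mg_1}{\hbar^2q}\int\Psi_1\Psi_2\,dx\Bigr)^2>0,
\label{Born}
\end{equation}
where $x$ is the normal coordinate. It crosses the wall twice, so $P\simeq2p$. The integrand in Eq.~\eqref{kappa} is nowhere negative. Hence $\kappa>0$ for every $g_1>g_0$ and every $T>0$.

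\subsection{Closed form for weak segregation}\label{weak}

For $\delta\ll1$ the total density is uniform, and we write $(\Psi_1,\Psi_2)=\sqrt\rho\,(\cos\frac\theta2,\sin\frac\theta2)$. The excess energy density of the wall is $\hbar^2\rho\,\theta'^2/8M+(\rho\Delta/4)\sin^2\theta$. Its minimizer and tension are \cite{Barankov}
\begin{equation}
\cos\theta=\tanh\frac xw,\qquad w=\frac{\hbar}{\sqrt{2M\Delta}},\qquad \sigma=\rho\Delta w .
\label{wall}
\end{equation}
Up to terms of order $\Delta$, we have $H=\hat\epsilon$ and $W=\frac\mu2(1+\hat\sigma_x\sin\theta+\hat\sigma_z\cos\theta)$, with the Pauli matrices $\hat\sigma_\nu$.

The integral for $\kappa$ will be dominated by $E\sim\mu/\delta\gg\mu$. At such energies we may drop $v$ and write $u$ as a plane wave times a slowly varying spinor $\chi$. After removing a common phase, Eq.~\eqref{BdG} reads
\begin{equation}
i\frac{d\chi}{ds}=\lambda\,(\hat\sigma_x\sech s+\hat\sigma_z\tanh s)\,\chi,\qquad
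s=\frac xw,\qquad \lambda=\frac{M\mu w}{2\hbar^2q}=\frac1{4\delta wq}.
\label{spin}
\end{equation}
This is equivalent to the Rosen-Zener problem \cite{RZ}. As shown in Appendix~\ref{RZapp}, one crossing changes the species with the probability
\begin{equation}
p=\tanh^2y,\qquad y=\pi\lambda=\frac{q_0}{q},\qquad q_0=\frac{\pi}{4\delta w}.
\label{p}
\end{equation}
At large $q$ this agrees with Eq.~\eqref{Born}, since $\int\Psi_1\Psi_2\,dx=\pi\rho w/2$.

The excitation enters and leaves the droplet at the same angle. A net conversion requires exactly one change of species, and the interference between the two ways to achieve it averages out. Thus
\begin{equation}
P=2p(1-p)=2\tanh^2y\,\sech^2y .
\label{P}
\end{equation}
Slow atoms change species twice and fast atoms do not change at all. The exchange is carried by atoms with $q\sim q_0$, whose energy is of order $E_0=\hbar^2q_0^2/2M=\pi^2\mu/16\delta$, as anticipated.

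We insert Eq.~\eqref{P}, $E=\hbar^2(k^2+q^2)/2M$, and $-n'=T/E^2$ into Eq.~\eqref{kappa}. Using $\int dk\,(k^2+q^2)^{-2}=\pi/2q^3$, we obtain
\begin{equation}
\kappa=\frac{MT}{2\pi\hbar^3}\int_0^\infty\frac{dq}{q^2}\,P
=\frac{MT}{2\pi\hbar^3q_0}\int_0^\infty2\tanh^2y\,\sech^2y\,dy
=\frac{MT}{3\pi\hbar^3q_0}.
\label{kclosed}
\end{equation}
The combination that governs the radius is $K=\kappa\sigma/\rho^2$. With Eq.~\eqref{wall}, it is
\begin{equation}
\boxed{\;K=\frac{2}{3\pi^2}\Bigl(\frac{g_1}{g_0}-1\Bigr)\frac{T}{\hbar\rho}\;}
\label{Kclosed}
\end{equation}
The atomic mass has dropped out. So has the cutoff of the classical field, provided that it is well above $q_0$. The relative corrections are of order $\delta$ and $\eta/\delta$ (Appendix~\ref{errors}).

For the quantum gas we use $-n'=T^{-1}\sum_{j\ge1}je^{-jE/T}$ and perform the Gaussian integral over $k$. For $T\gtrsim E_0$, this multiplies Eq.~\eqref{Kclosed} by $\Phi(E_0/T)$, where
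\begin{equation}
\Phi(b)=\frac{6b^{3/2}}{\sqrt\pi}\int_0^\infty\frac{dy}{y^3}\,\tanh^2y\,\sech^2y\;{\rm Li}_{-1/2}\bigl(e^{-b/y^2}\bigr).
\end{equation}
Since the polylogarithm behaves as ${\rm Li}_{-1/2}(e^{-x})\simeq(\sqrt\pi/2)x^{-3/2}$ at small $x$, we recover $\Phi(0)=1$.

\subsection{Growth law of droplets}

We return to general $\delta$ and label the droplets by $j$. They share a common $h_\infty$, and at late times the number of vapor atoms changes negligibly (Appendix~\ref{errors}). Conservation of $N_2$ then requires $\sum_j\dot N_j=0$, and Eq.~\eqref{kappa} gives $h_\infty=\sigma/\rho\bar a$. With $\dot N_j=2\pi\rho a_j\dot a_j$, we arrive at Eq.~\eqref{main} with $K=\kappa\sigma/\rho^2$.

The energy balance can be checked directly. The wall energy changes at the rate
\begin{equation}
\frac{d}{dt}\sum_j2\pi\sigma a_j=\sum_jh_j\dot N_j=-2\pi\kappa\sum_ja_j(h_\infty-h_j)^2\le0 .
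\label{energy}
\end{equation}
When droplet $j$ absorbs an atom, a vapor excitation of energy $E+h_j$, measured from $\mu$, is replaced by a phonon of energy $E$. The excitations therefore gain energy at the rate $-\sum_jh_j\dot N_j$, which is exactly what the walls lose.

Equation~\eqref{main} is Wagner's equation \cite{Wagner}. Its self-similar solution, rederived in Appendix~\ref{selfsim}, has
\begin{equation}
\bar a^2=\frac{Kt}{2},\qquad
f(z)=\frac{8e^2z}{(2-z)^4}\exp\Bigl(-\frac4{2-z}\Bigr),\qquad 0<z<2,
\label{Wagner}
\end{equation}
where $f$ is the probability density of $z=a/\bar a$. This is the solution selected by initial size distributions with an unbounded, rapidly decaying tail. Distributions of compact support can select other profiles, with the same exponent and $3/8\le\bar a^2/Kt\le1/2$ \cite{Conti}. We use Eq.~\eqref{Wagner}.

The phases of different droplets advance at different rates $h_j/\hbar$. Only pairs of points in the same droplet therefore contribute to $C$ \cite{Fujimoto}. Two discs of radius $a$, displaced by $r$, overlap in the area $\pi a^2A(r/2a)$, where $A(s)=\frac2\pi(\arccos s-s\sqrt{1-s^2})$ for $s\le1$ and $A=0$ otherwise. As in the classical problem \cite{Sire}, we sum over droplets and obtain
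\begin{equation}
C(r,t)=\phi\rho\,F\Bigl(\frac r{\bar a}\Bigr),\qquad
F(x)=\frac{\langle z^2A(x/2z)\rangle}{\langle z^2\rangle}=1-0.574x+0.030x^3+O(x^4).
\label{F}
\end{equation}
The root of $F=1/2$ is $x\simeq0.91$, so
\begin{equation}
L(t)\simeq0.91\sqrt{\frac{Kt}{2}}
\;\xrightarrow{\ \text{Eq.~\eqref{Kclosed}}\ }\;
0.91\left[\Bigl(\frac{g_1}{g_0}-1\Bigr)\frac{T\,t}{3\pi^2\hbar\rho}\right]^{1/2}.
\label{L}
\end{equation}

Equations~\eqref{Wagner}--\eqref{L} neglect mergers. We can also bound the growth when droplets move arbitrarily and merge into circular droplets of the same total area. Consider
\begin{equation}
L_{\rm P}=\frac{\sum_ja_j^2}{\sum_ja_j}=\bar a\,\langle z^2\rangle ,
\end{equation}
which is measured by the initial slope, $C/\phi\rho=1-2r/\pi L_{\rm P}+\cdots$. The numerator is conserved. A merger lowers the denominator, because $\sqrt{a^2+a'^2}<a+a'$. Between mergers, Eq.~\eqref{main} gives
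\begin{equation}
\frac{d}{dt}\ln\sum_ja_j=-\frac{K}{\bar a^2}\bigl(\langle z^{-1}\rangle-1\bigr).
\end{equation}
Since $\langle z\rangle=1$, we have $\langle z^{-1}\rangle-1=\langle(z-1)^2/z\rangle$. Therefore
\begin{equation}
\frac{dL_{\rm P}^2}{dt}\ \ge\ 2K\,\langle z^2\rangle^2\Bigl\langle\frac{(z-1)^2}{z}\Bigr\rangle ,
\label{ineq}
\end{equation}
with equality in the absence of mergers. The averages are taken over the actual size distribution. In a self-similar state whose droplets are not all of one size, the right-hand side is a positive constant. Such a state must have $\beta\ge1/2$ throughout the range \eqref{regime}.

\subsection{Motion of droplets and crossover of the power laws}\label{motion}

We next determine when mergers can be neglected. In this subsection the dependences on $a$ are derived, while the collision rates are estimates up to numerical and logarithmic factors.

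A moving circle in a 2D potential flow carries an added mass equal to the mass of the displaced fluid. The droplet mass is thus $m_{\rm d}=2\pi M\rho a^2$. Appendix~\ref{friction} shows that the excitations exert a force $-\zeta a\bm V$ on a droplet of velocity $\bm V$, with $\zeta>0$ independent of $a$. Equipartition and the Einstein relation give
\begin{equation}
\langle V^2\rangle=\frac{T}{\pi M\rho a^2},\qquad D=\frac{T}{\zeta a}.
\end{equation}
The stopping length $\ell_{\rm s}=\sqrt{2\pi M\rho T}/\zeta$ does not depend on $a$.

The rate coefficient for collisions is of order $aV$ for $a\ll\ell_{\rm s}$ and of order $D$ for $a\gg\ell_{\rm s}$. With $\phi/\pi a^2$ droplets per unit area, thermal collisions alone give
\begin{equation}
\frac{da^2}{dt}\sim\phi\sqrt{\frac{T}{M\rho}}\;\min\Bigl(1,\frac{\ell_{\rm s}}{a}\Bigr).
\label{coal}
\end{equation}
They produce a ballistic $t^{1/2}$ stage followed by a Brownian $t^{1/3}$ stage. By Eq.~\eqref{ineq}, the Brownian stage ends at the latest near
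\begin{equation}
a_*\sim\frac{\phi T}{\zeta K}.
\end{equation}
A crossover from $1/3$ to $1/2$ thus requires $a_*\gg\ell_{\rm s}$. This is favored by $T\ll\Delta$, where $K$ is exponentially small.

Ripening also moves the droplets. Droplet $j$ draws the vapor current $\bm J=-\dot N_j\bm r/2\pi r^2$ and emits an opposite current of phonons. Another droplet intercepts both, with cross sections proportional to its radius. It feels a force $a\Pi\bm J$, where the momentum $\Pi$ is independent of both radii (Appendix~\ref{friction}). Balancing this force against friction, we find for the droplet centers
\begin{equation}
\dot{\bm X}_i=-\nu K\sum_{j\ne i}\Bigl(\frac{a_j}{\bar a}-1\Bigr)\frac{\bm X_i-\bm X_j}{|\bm X_i-\bm X_j|^2},\qquad \nu=\frac{\rho\Pi}{\zeta}.
\label{drift}
\end{equation}
The sum is screened beyond the distance $a/\phi$. At fixed $\delta$ and $T\gtrsim\Delta$, we estimate $\Pi\sim\hbar/w$ and $\zeta\sim MT/\hbar w$, so that $|\nu|\sim1/\eta$. The flow \eqref{drift} sweeps an area $|\nu|$ times the change in a droplet's own area. It therefore causes about $|\nu|\phi$ mergers per droplet lifetime, and it is negligible for $\phi\ll\eta$.

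For larger $\phi$ the drift matters, but it introduces no new exponent as long as neighboring droplets are closer than $\ell$. Equations~\eqref{main} and \eqref{drift}, the screening length, and the merger rule are all invariant under $(a,\bm X,t)\to(ba,b\bm X,b^2t)$. Inertia and Brownian motion give relative corrections that vanish as $a$ grows. If dynamical scaling holds, this invariance gives $\beta=1/2$.

\section{Discussion}\label{disc}

\subsection{Stability of isolated droplets}

Fujimoto \textit{et al.} observed that isolated droplets shrink when component 2 has no noise and grow when its noise is strong. They interpreted the intermediate case as a balance of emission and absorption that stabilizes the droplets. The two terms of Eq.~\eqref{Landauer} describe such emission and absorption. By Eq.~\eqref{kappa}, however, a given vapor balances them at only one radius, $\sigma/\rho h_\infty$. Droplets of different sizes cannot all be in balance, and their sizes separate in a time of order $a^2/K$.

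This time is long in the quench simulations of Ref.~\cite{Fujimoto}. These use $\delta=0.5$, $\rho=15/\xi^2$, and a grid spacing $\xi=\hbar/\sqrt{2M\mu}$. At $R=0.25$ the quench supplies the energy density $(g_1-g_0)\rho_1\rho_2=1.2\mu/\xi^2$, which is shared by two modes per grid cell. Hence $T\lesssim0.6\mu$. A rough extrapolation of Eq.~\eqref{Kclosed} to these parameters increases $\bar a^2$ by only about $\xi^2$ up to $t=1600\hbar/\mu$. This is consistent with their finding that mergers dominate those runs, and we do not claim that ripening explains their fitted exponents.

\subsection{Relation to classical systems}

The classical theory starts from a dissipative equation with a phenomenological kinetic coefficient. Here each scattering event is elastic, and the coefficient follows from the Hamiltonian. The process is irreversible because energy passes from the walls to a continuum of excitations, as Eq.~\eqref{energy} shows. The exponent is Wagner's because the vapor travels ballistically over the size of a droplet. For $a\gg\ell$ bulk transport must be included, and we have not treated that regime.

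The two speeds assumed in Ref.~\cite{Fujimoto} also acquire an interpretation. The thermal speed is proportional to $a^{-1}$ for all $a\gg w$. A speed proportional to $a^{-2}$ appears as $D/a$, the rate at which a Brownian droplet moves across its own size. The friction is of the Epstein type, which has been found numerically for rigid impurities in a thermal GP field \cite{Giuriato}. The drift \eqref{drift} resembles the motion induced by diffusion fields in classical emulsions \cite{Shimizu}, although here the force comes from ballistic excitations.

\subsection{Dependence of the dynamics on $R$}

The saturated vapor holds the fraction $R_{\rm c}=-(\eta/2\pi)\ln(1-e^{-\Delta/T})$ of the atoms in the quantum gas, so $\phi\simeq R-R_{\rm c}$ at small $R$. Consider $\eta\to0$ at fixed $\delta$ and $T/\mu$, with
\begin{equation}
\eta^2\ll\phi\ll\eta,\qquad \frac{\eta}{\phi}\ll\frac aw\ll\frac1\eta .
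\label{window}
\end{equation}
The rate \eqref{coal} is then smaller than $K$ by a factor of order $\phi/\sqrt\eta$, and the drift is negligible. All other corrections in $\eta$, $\phi$, and $w/a$ listed in Appendix~\ref{errors} vanish as well. Equations~\eqref{Wagner}--\eqref{L} are controlled in this limit, and $L(t)$ depends on $R$ only through $T$.

For $\eta\lesssim\phi\ll1$, Eqs.~\eqref{main} and \eqref{ineq} still hold, but mergers change the amplitude and the scaling function. We have not calculated these changes.

\subsection{Possible experimental setups}

The most direct test needs only two well-separated droplets of different radii in a thermal majority gas. Minority domains of chosen size can be written optically into a uniform 2D condensate \cite{Bakkali}. Once the vapor has adjusted, Eq.~\eqref{main} predicts that the smaller droplet shrinks and the larger one grows, which measures $K$ without a fit of exponents.

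For $\delta=0.3$, $T=100$~nK, and $\rho=100~\mu{\rm m}^{-2}$, Eq.~\eqref{Kclosed} gives $K\approx2.7~\mu{\rm m}^2/{\rm s}$ before the factor $\Phi$ is applied. The time $a^2/2K$ is then about five seconds for $a=5~\mu$m. The same two-droplet test can be made in a classical-field simulation.

\section{Conclusion}\label{concl}

Minority droplets in an isolated binary BEC undergo Ostwald ripening through the conversion of phonons into minority atoms at their walls. We expressed the ripening constant through the Bogoliubov scattering matrix, showed that it is positive, and evaluated it in closed form for weak segregation. For dilute droplets this determines the exponent $1/2$, the amplitude, and the scaling function of the correlation function. With mergers included, the exchange excludes any slower self-similar growth while the droplets remain smaller than the mean free path. The amplitude in the merger-dominated regime and the dynamics beyond the mean free path remain open.

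\appendix

\section{Scattering by a large droplet}\label{large}

For $a\gg w$ the wall is locally flat. It has two outer and two inner channels, whose dispersion relations $k_c(E)$ coincide up to $O(h)$ by the symmetry between the components. Channels with $k_c<|k|$ are closed and are omitted. Let $\mathsf r,\mathsf t$ be the reflection and transmission matrices of the flat wall for incidence from outside, and $\mathsf r',\mathsf t'$ those for incidence from inside. They depend only on $E$ and $k$.

An inner wave returns from the centrifugal barrier with the WKB phase
\begin{equation}
\alpha_c=2a\Bigl[\sqrt{k_c^2-k^2}-|k|\arccos\frac{|k|}{k_c}\Bigr]+O(1).
\end{equation}
Summing the internal reflections gives, up to outer phases,
\begin{equation}
S=\mathsf r+\mathsf t'U(1-\mathsf r'U)^{-1}\mathsf t,\qquad U={\rm diag}(e^{i\alpha_1},e^{i\alpha_2}).
\end{equation}
The radius enters only through $U$. The functions $\alpha_c/a$ are analytic and have different branch points, so no nontrivial integer combination of them is constant on an open set of $(E,k)$. As $a\to\infty$, the two phases therefore become uniformly and independently distributed under the integral in Eq.~\eqref{Landauer}. The average of $|S_{21}|^2$ over them defines $P(E,k)$.

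When reflection is negligible, $S=\mathsf t'U\mathsf t$. If each crossing changes the species with probability $p$, then $|S_{21}|^2=4p(1-p)\sin^2[(\alpha_1-\alpha_2)/2+{\rm const}]$. Its average is $2p(1-p)$.

\section{Solution of the crossing problem}\label{RZapp}

In Eq.~\eqref{spin} we set $\chi=e^{-i\theta\hat\sigma_y/2}(b_+e^{-i\lambda s},\,b_-e^{i\lambda s})^{\rm T}$. Using $d\theta/ds=-\sech s$, we get
\begin{equation}
\frac{db_+}{ds}=-\frac12\,e^{2i\lambda s}\,b_-\sech s,\qquad
\frac{db_-}{ds}=\frac12\,e^{-2i\lambda s}\,b_+\sech s .
\end{equation}
Eliminating $b_-$ and substituting $Z=(1+\tanh s)/2$ gives
\begin{equation}
Z(1-Z)\frac{d^2b_+}{dZ^2}+\Bigl(\frac12-i\lambda-Z\Bigr)\frac{db_+}{dZ}+\frac{b_+}4=0 .
\end{equation}
The solution with $b_+=1$ and $b_-=0$ at $s=-\infty$ is ${}_2F_1(\frac12,-\frac12;\frac12-i\lambda;Z)$. By Gauss's formula at $Z=1$,
\begin{equation}
|b_+(\infty)|=\left|\frac{\Gamma(\frac12-i\lambda)^2}{\Gamma(-i\lambda)\,\Gamma(1-i\lambda)}\right|
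=\frac{\pi/\cosh\pi\lambda}{\pi/\sinh\pi\lambda}=\tanh\pi\lambda .
\end{equation}
The amplitude $b_+$ refers to the species of the local condensate, which differs on the two sides of the wall. Hence $|b_+(\infty)|^2$ is the probability of changing species. By unitarity it is the same for both initial species, which gives Eq.~\eqref{p}.

\section{Size of the neglected terms}\label{errors}

\textit{High energies.} The terms dropped in Eq.~\eqref{spin} are of order $\Delta$ or $\mu^2/E$. For $E\gtrsim E_0$, both are smaller than $\mu$ by a factor $\delta$.

\textit{Low energies.} For $\Delta\ll E\ll E_0$, the normal wave numbers of the two channels differ by much more than $1/w$. Conversion by the smooth wall is then exponentially weak. For $E\sim\Delta$, the phonon has the small wave number $k_1\sim\sqrt\delta/w$, with normal component $q_1$.

In this last case, conservation of mass and momentum gives Lighthill's equation \cite{Lighthill} for the total density fluctuation $\rho'$:
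\begin{equation}
(\partial_t^2-c^2\nabla^2)\rho'=\partial_i\partial_j\tau_{ij}/M,\qquad c^2=\mu/M .
\end{equation}
A vapor wave of relative amplitude $\vartheta$ produces a stress $\tau\sim\rho\Delta\vartheta$ within the wall. It radiates $\rho'/\rho\sim k_1^2w\Delta\vartheta/q_1\mu\sim\delta^{3/2}\vartheta k_1/q_1$. The outgoing energy flux is of order $\rho\mu c\,(q_1/k_1)(\rho'/\rho)^2$ and the incoming one is of order $\rho\Delta\vartheta^2c\sqrt\delta$. Their ratio is $P\sim\delta^{3/2}k_1/q_1$. Integration over $|k|<k_1$ contributes $\delta^2T/\hbar\Delta w$ to $\kappa$, whereas Eq.~\eqref{kclosed} is of order $\delta T/\hbar\Delta w$. The relative correction is $O(\delta)$.

\textit{Collisions between excitations.} A process involving one more thermal excitation has a probability of order $\eta$ over the length $w$. In the bulk this gives $\ell\sim w/\eta$ and corrections of order $a/\ell$. At the wall it adds a term of order $\eta T/\hbar\Delta w$ to $\kappa$, a relative correction $O(\eta/\delta)$. This term also gives a rate proportional to the perimeter, so it leaves the form of Eq.~\eqref{main} unchanged. Thermal phase fluctuations within a droplet change $C$ by a relative amount of order $\eta\ln(a/w)$.

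\textit{Uniformity of the vapor.} A droplet at distance $r<\ell$ changes the driving term $n_2-n_1$ by a fraction of order $a/r$. These changes have both signs and add to a relative variance of order $\phi\ln(1/\phi)$. The diffusive tails at $r>\ell$ add a variance of order $a/\ell$. Beyond $\ell$ the current in Eq.~\eqref{drift} is still fixed by number conservation, and only the coefficient $\nu$ changes.

\textit{Capacity of the vapor.} The supersaturation $h_\infty$ changes the vapor density by about $\eta\rho w/a$. This is small compared with $\phi\rho$ for $a\gg w\eta/\phi$. The wall energy still to be released changes $T$ by a fraction of at most about $\phi w/\eta a$. Both conditions are met in the range \eqref{window}.

\section{Self-similar size distribution}\label{selfsim}

For $\bar a^2=Kt/2$, Eq.~\eqref{main} gives $t\dot z=-(2-z)^2/2z$. Conservation of area makes the number of droplets proportional to $1/t$. The continuity equation for a stationary $f(z)$ is then $B'=-f$, with $B=f\,(2-z)^2/2z$.

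In the variable $s=z/(2-z)$ this reads $d\ln B/ds=-2s/(1+s)$, so $B=(1+s)^2e^{-2s}$. Hence
\begin{equation}
f\,dz=2s(1+s)e^{-2s}\,ds,\qquad z=\frac{2s}{1+s},
\end{equation}
which is Eq.~\eqref{Wagner}. Integration gives $\langle z\rangle=1$, as required, together with
\begin{equation}
\langle z^{-1}\rangle=\frac54,\qquad \langle z^2\rangle=4-8e^2E_1(2)\simeq1.109,
\end{equation}
where $E_1$ is the exponential integral. These values turn Eq.~\eqref{ineq} into an equality. The expansion $A(s)=1-4s/\pi+2s^3/3\pi+\cdots$ yields
\begin{equation}
F(x)=1-\frac{2x}{\pi\langle z^2\rangle}+\frac{5x^3}{48\pi\langle z^2\rangle}+O(x^4),
\end{equation}
where the $x^4$ term comes from droplets with $z\lesssim x$. This is Eq.~\eqref{F}.

\section{Forces on a droplet}\label{friction}

For $a\gg w$ the excitations follow rays. A ray with momentum $\bm p$ leaves the droplet with momentum $\bm p'$, possibly in the other channel. The branching probabilities and deflection angles depend only on $E$ and $k$. Let $d\Omega$ be $(dE/2\pi\hbar)\,a\,dk$, averaged over the direction of incidence and summed over channels and branches with their probabilities.

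In the frame of a moving droplet the incoming occupation is $n(E+\bm p\cdot\bm V)$. The equilibrium part $n(E)$ exerts no force, so to first order
\begin{equation}
\bm{\mathcal F}=\int d\Omega\;n'(E)\,(\bm p\cdot\bm V)(\bm p-\bm p').
\end{equation}
Time reversal, $(\bm p,\bm p')\to(-\bm p',-\bm p)$, lets us replace $\bm p\cdot\bm V$ by $\frac12(\bm p-\bm p')\cdot\bm V$. The average over directions then gives
\begin{equation}
\bm{\mathcal F}=-\zeta a\bm V,\qquad \zeta=\frac1{4a}\int d\Omega\,[-n'(E)]\,|\bm p-\bm p'|^2 .
\end{equation}
Since $d\Omega\propto a$, the coefficient $\zeta$ is independent of $a$. It is positive because conversion changes $|\bm p|$. In the classical field $\zeta\propto T$, so $D$ is independent of temperature.

For the drift, let $\omega(E)\propto-n'(E)\int P\,dk$ be the spectrum of the exchange, normalized to unit integral. By unitarity, the current of quanta per unit energy is $\omega\bm J$ in channel 2 and $-\omega\bm J$ in channel 1. Write the momentum-transfer cross section of a droplet in channel $c$ as $a\,s_c(E)$, where $s_c$ is independent of $a$ by the ray picture. The force is then $a\Pi\bm J$, with
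\begin{equation}
\Pi=\hbar\int dE\;\omega(E)\,\bigl[k_2s_2-k_1s_1\bigr].
\end{equation}
Inserting $\dot N_j=2\pi\rho K(a_j/\bar a-1)$ into $\bm J$ and dividing the force by $\zeta a$ gives Eq.~\eqref{drift}.

\end{document}
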